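\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\title[Multiplicative translates of Cantor sets]{Asymptotic transversality of multiplicative translates of Cantor sets and the nesting constant of Lagarias}
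\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Intersections of Cantor sets, trees, entropy, inverse theorems, subspace theorem}

\begin{document}

\begin{abstract}
Let $p,q\ge2$ be coprime, and let $A_1,\ldots,A_k$ be closed sets, in the $p$-adic integers or in the circle, which are invariant under the base $p$ shift. We prove that the codimension of the intersection of the sets $q^{-n_i}A_i$ is asymptotically at least the sum of their codimensions, capped at $1$, as the gaps $|n_i-n_j|$ tend to infinity. The gaps may grow at unrelated rates. The bound is uniform over translates of the $A_i$, and in this form it is sharp. It follows that the nesting constant for ternary expansions of $\lambda2^n$ is zero, which answers a question of Lagarias; the previous upper bound was $0.438\ldots$. The proof combines a correspondence principle for trees, a Kneser-type inverse theorem for entropy which is inherited by intersections, and the subspace theorem.
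\end{abstract}

\maketitle

\section{Introduction}

In \cite{Lag} Lagarias introduced a parameter into the conjecture of Erd\H{o}s \cite{Er} that the ternary expansion of $2^n$ contains the digit $2$ for all $n\ge9$. Let $\Sigma\subset\bZ_3$ be the set of $3$-adic integers omitting the digit $2$, and put
\[
\Sigma(M_1,\ldots,M_k)=\bigcap_{i=1}^kM_i^{-1}\Sigma,\qquad
\cE^{(k)}=\bigcup_{0\le n_1<\cdots<n_k}\Sigma(2^{n_1},\ldots,2^{n_k}).
\]
Thus $\cE^{(k)}$ consists of those $\lambda$ for which at least $k$ of the numbers $\lambda2^n$ omit the digit $2$. The \emph{nesting constant} is
\[
\Gamma=\lim_{k\to\infty}\dim_H\cE^{(k)}.
\]
Lagarias proved $\Gamma\le1/2$ and raised the question whether $\Gamma=0$. Abram, Bolshakov and Lagarias \cite[Section 1]{ABL} state this question in the above form and prove $\Gamma\le\log_3\phi=0.438\ldots$, where $\phi$ is the golden ratio. We know of no later improvement. A solution has to use the arithmetic of powers of $2$, because the corresponding constant for arbitrary integer multipliers is positive \cite{AL}.

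To see what to expect, recall the situation for different bases. Furstenberg \cite{Fu2} conjectured that closed sets $A_1,A_2$ invariant under multiplicatively independent integers are transverse, in the sense that the case $k=2$ of
\begin{equation}\label{transverse}
\dim\big(g_1(A_1)\cap\cdots\cap g_k(A_k)\big)\le\max\Big\{0,\,1-\sum_{i=1}^k(1-\dim A_i)\Big\}
\end{equation}
holds for all invertible affine maps $g_i$. This was proved by Shmerkin \cite{Sh} and Wu \cite{Wu}, and Corso and Shmerkin \cite{CS} proved \eqref{transverse} for $k$ pairwise independent bases. For two Cantor sets in the same base, \eqref{transverse} holds when the ratio of the slopes is irrational \cite{Sh}; see also \cite{JLLW} on dimension drop for such intersections.

In the problem of Lagarias there is a single base and all slopes are rational, and \eqref{transverse} can fail. Indeed $\dim_H\Sigma(1,3^j+1)=\log_3\phi$ for every $j\ge1$ \cite{AL}, while the right side of \eqref{transverse} is $0.2618\ldots$. We show that for powers of $2$ the inequality is restored in the limit.

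\subsection{Main results}

Fix coprime integers $p,q\ge2$; we do not assume that $p$ is prime. An \emph{invariant set} is either a nonempty closed subset of $\bZ_p$ preserved by deletion of the lowest digit, or a nonempty closed subset of $\bT=\mathbb{R}/\bZ$ preserved by $x\mapsto px$. Its Hausdorff and box dimensions agree \cite[Proposition III.1]{Fu1}, and we write $\dim A$ for both.

\subsubsection{Asymptotic transversality}

Let $A_1,\ldots,A_k$ be invariant sets, all in $\bZ_p$ or all in $\bT$, where $k\ge2$. For $n\in\bN^k$ and $z$ in $\bZ_p^k$ or $\bT^k$ respectively, put
\[
A(n,z)=\{x\colon q^{n_i}x+z_i\in A_i\text{ for }1\le i\le k\},\qquad
a=\max\Big\{0,\,1-\sum_{i=1}^k(1-\dim A_i)\Big\}.
\]

\begin{thmx}[= Theorem \ref{main}]\label{ThmA}
For every $\eps>0$ there exists $D$ such that
\[
\overline{\dim}_B\,A(n,z)\le a+\eps
\]
for all $z$ and all $n$ with $\min_{i\ne j}|n_i-n_j|\ge D$.
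\end{thmx}

The value $a$ cannot be lowered. In $\bZ_p$, every $n$ admits a $z$ with $\dim_HA(n,z)\ge a$ (Theorem \ref{direct}). Hence $\sup_z\dim_HA(n,z)$ converges to $a$ as the gaps tend to infinity.

For the set $\Sigma$, Theorem \ref{ThmA} gives
\[
\limsup_{n\to\infty}\dim_H\Sigma(1,2^n)\le2\log_32-1=0.2618\ldots,\qquad
\lim_{n,n'\to\infty}\dim_H\Sigma(1,2^n,2^{n+n'})=0.
\]

\subsubsection{The nesting constant}

For an invariant set $A$, let $\cE^{(k)}(A)$ be the set of $x$ such that $q^nx\in A$ for at least $k$ values of $n\in\bN$.

\begin{thmx}[= Theorem \ref{nesting}]\label{ThmB}
If $A$ is a proper invariant subset of $\bZ_p$ or $\bT$, then the Hausdorff and packing dimensions of $\cE^{(k)}(A)$ tend to $0$ as $k\to\infty$. In particular $\Gamma=0$.
\end{thmx}

\begin{remark}
As observed in \cite{ABL}, the equality $\Gamma=0$ implies the exceptional set conjecture of \cite{Lag}, which concerns $\lambda$ with infinitely many such $n$. The content of Theorem \ref{ThmB} is that a bounded number of exponents already forces small dimension, however they are placed. It gives no information about the single value $\lambda=1$; for recent progress there see \cite{Yu}.
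\end{remark}

\subsubsection{Method}

We follow the scheme used by Fish and Jiang \cite{FJ} for popular differences in trees, which builds on work of Furstenberg \cite{Fu2} and Furstenberg and Weiss \cite{FW}. Averaging a tree over its levels produces a stationary process whose entropy is the dimension of the tree. Distant levels of this process decouple, and a case of near equality is then analysed by an inverse theorem of Kneser type.

Here the tree changes with $n$, so we need a finite and uniform version of each step. The inverse theorem is the inequality
\begin{equation}\label{intro-thin}
\bH(X)\le a\,\bH(Y)+C\big(\bI(X;Y)+\bI(X;X+Y)\big)+\eps m
\end{equation}
for random variables $X,Y$ in $\bZ/p^m\bZ$, with $X$ supported in the set under study. It says that the set occupies at most a fraction $a$ of the dimension of any approximate coset. The main point is that \eqref{intro-thin} passes to intersections, with codimensions adding. This allows an induction over the scales on which the gaps $n_i-n_j$ live, which a bound on dimension alone would not.

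Two further ideas are borrowed. Playing the absence of entropy growth against Diophantine separation is due to Hochman \cite{Ho}, and the passage from absence of growth to subgroups of $\bZ/p^m\bZ$ goes back to Lindenstrauss, Meiri and Peres \cite{LMP}. Our manipulations with mutual information are in the spirit of \cite{Tao,GGMT}. No theorem from these papers is used. The only deep result that we quote is the subspace theorem.

\subsection*{Organisation of the paper}
Section \ref{setup} sets up trees and the inequality \eqref{intro-thin}, and Section \ref{correspondence} proves the correspondence principle. The lower bound is in Section \ref{direct-section}. We prove the inverse theorems for entropy in Section \ref{inverse} and deduce Theorems \ref{ThmA} and \ref{ThmB} in Section \ref{dimension}. The Diophantine input is isolated in Appendix \ref{appendix}.

\section{Trees and entropy}\label{setup}

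Logarithms and entropies are taken to base $p$, and $\bN=\{0,1,\ldots\}$. We give $\bZ_p=\varprojlim\bZ/p^m\bZ$ the metric in which cosets of $p^m\bZ_p$ have diameter $p^{-m}$. Note that $q$ is a unit of $\bZ_p$.

\subsection*{Combinatorial setup}

Write $x\in\bZ_p$ as $\sum_jx_jp^j$ with digits $0\le x_j<p$, where $x_j=0$ for $j<0$. For an interval of integers $I=[u,v)$, the \emph{block} $x_I=\sum_{j\in I}x_jp^{j-u}$ is regarded as an element of $\bZ/p^{|I|}\bZ$. The digits in positions below $u$ are denoted by $x_{<u}$; for $u\ge0$ we identify them with an integer in $[0,p^u)$. Blocks of vectors are taken coordinatewise. The \emph{carry} $(x+y)_I-x_I-y_I$ is $0$ or $1$, and is determined by $x_{<u}$ and $y_{<u}$.

A \emph{language} is a sequence $L$ of nonempty sets $L_m\subset\bZ/p^m\bZ$ such that $x_I\in L_{|I|}$ whenever $x\in L_m$ and $I\subset[0,m)$. By submultiplicativity its dimension
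\[
\dim L=\lim_{m\to\infty}\frac{\log|L_m|}{m}=\inf_{m\ge1}\frac{\log|L_m|}{m}
\]
exists. An invariant set $A\subset\bZ_p$ defines a language of the same dimension by reduction modulo $p^m$.

Fix languages $L^1,\ldots,L^k$. For $n\in\bN^k$ and $z\in\bZ_p^k$ define the \emph{slices}
\[
T_m(z)=\{x\in\bZ/p^m\bZ\colon q^{n_i}x+z_i\in L^i_m\text{ for }1\le i\le k\},\qquad
\cT_m(n)=\{T_m(z)\colon z\in\bZ_p^k\}.
\]
For fixed $z$ the sets $T_m(z)$ are the levels of a tree. Its subtrees lie in trees of the same kind: if $x\in T_m(z)$ and $I=[u,v)\subset[0,m)$, then
\begin{equation}\label{subtree}
x_I\in T_{|I|}(w),\qquad w_i=\big\lfloor p^{-u}(q^{n_i}x_{<u}+z_i)\big\rfloor,
\end{equation}
where $\lfloor p^{-u}y\rfloor$ means $p^{-u}(y-y_{<u})$. This holds because $(q^{n_i}x+z_i)_I=q^{n_i}x_I+w_i$. The vector $w$ depends only on $x_{<u}$, and for fixed $z$ and $u$ its coordinate $w_i$ takes at most $q^{n_i}+1$ values.

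\subsection*{Entropic setup}

All random variables take finitely many values. We write $\bH$ for entropy and $\bI$ for mutual information, and use two elementary facts without comment. Conditioning on a function of $X$ and on a function of $Y$ does not increase $\bI(X;Y)$. Adjoining a variable with $K$ values, such as a carry, changes an entropy or a mutual information by at most $\log K$.

For random variables $X,Y$ in a finite abelian group $G$, with arbitrary joint law, put
\[
\Delta(X,Y)=\bI(X;Y)+\bI(X;X+Y).
\]
Let $a,C,E\ge0$. A family $\cS$ of subsets of $G$ is \emph{$(a,C,E)$-thin} if
\begin{equation}\label{thin}
\bH(X)\le a\,\bH(Y)+C\Delta(X,Y)+E
\end{equation}
whenever $X$ is supported in a member of $\cS$. Thinness is preserved by translations and by automorphisms of $G$. In particular, adding the same integer to all the $n_i$ does not affect the thinness of $\cT_m(n)$. Every family is $(1,1,0)$-thin, since $\bH(X\mid X+Y)\le\bH(Y)$.

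\begin{lemma}\label{conditioning}
Let $\cS$ be $(a,C,E)$-thin. Let $\xi,\zeta$ be random variables such that, given any value of $\xi$, the variable $X$ is supported in a member of $\cS$. Then
\[
\bH(X\mid\xi)\le a\,\bH(Y\mid\zeta)+(C+1)\big(\bI(X;Y,\zeta)+\bI(X;X+Y,\zeta)\big)+E.
\]
\end{lemma}

\begin{proof}
The statement involves only the laws of $(X,\xi)$ and $(X,Y,\zeta)$. We may therefore assume that $\xi$ and $(Y,\zeta)$ are conditionally independent given $X$. Then
\[
\bI(X;Y\mid\xi,\zeta)\le\bI(X,\xi;Y,\zeta)=\bI(X;Y,\zeta),
\]
and likewise with $X+Y$ in place of $Y$. In the same way
$\bH(X\mid\xi)-\bH(X\mid\xi,\zeta)=\bI(X;\zeta\mid\xi)\le\bI(X;Y,\zeta)$.
Now apply \eqref{thin} conditionally on $(\xi,\zeta)$ and average.
\end{proof}

By averaging, the lemma remains true when every term is conditioned on a further random variable.

\begin{lemma}\label{transfer}
Let $G,G'$ be finite abelian groups of the same order. Let $\psi\colon G\to G'$ have fibres of size at most $p^\beta$, and suppose that $\psi(x+y)-\psi(x)-\psi(y)$ takes at most $p^\beta$ values. If $\cS$ is $(a,C,E)$-thin in $G$, then the translates of the sets $\psi(S)$, $S\in\cS$, form an $(a,C,E')$-thin family, where $E'=E+C(3\beta+\log(1+\ln|G|))$.
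\end{lemma}

\begin{proof}
Choosing translates at random shows that $G'$ is covered by at most $p^\beta(1+\ln|G|)$ translates of $\psi(G)$. Let $X',Y'$ take values in $G'$, with $X'$ supported in $\psi(S)$. Write $X'=\psi(X)$, where $X\in S$ is a function of $X'$. Write $Y'=\psi(Y)+\omega$, where $(Y,\omega)$ is a function of $Y'$ and $\omega$ is one of the covering translations. Then
\[
\bH(X')=\bH(X),\qquad\bH(Y)\le\bH(Y'),\qquad\bI(X;Y)\le\bI(X';Y').
\]
The sum $X+Y$ is determined by $X'+Y'$ together with $\omega$, the value of $\psi(X+Y)-\psi(X)-\psi(Y)$, and the position of $X+Y$ in its fibre. Hence
$\bI(X;X+Y)\le\bI(X';X'+Y')+3\beta+\log(1+\ln|G|)$,
and \eqref{thin} for $X,Y$ gives the claim.
\end{proof}

\begin{lemma}\label{tensor}
Let $m_0\ge1$ be an integer. If $\cT_m(n)$ is $(a,C,\eps m)$-thin for $m_0\le m\le2m_0$, then it is $(a,C+1,\eps m)$-thin for all $m\ge m_0$.
\end{lemma}

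\begin{proof}
Partition $[0,m)$ into intervals $I$ with lengths in $[m_0,2m_0]$. Let $P_I$ record the digits of $X$ and $Y$ below $I$. By \eqref{subtree}, given $P_I$ the block $X_I$ lies in a slice, so \eqref{thin} applies to $X_I,Y_I$ conditionally on $P_I$. The chain rule gives
\[
\bH(X,Y)=\sum_I\bH(X_I,Y_I\mid P_I),\qquad
\bH(X)\ge\sum_I\bH(X_I\mid P_I),\qquad
\bH(Y)\ge\sum_I\bH(Y_I\mid P_I).
\]
It follows that
\[
\sum_I\bI(X_I;Y_I\mid P_I)\le\bI(X;Y),\qquad\bH(X)\le\sum_I\bH(X_I\mid P_I)+\bI(X;Y).
\]
The variable $P_I$ also records the digits of $X$ and $X+Y$ below $I$, and it determines the carry. So $\sum_I\bI(X_I;X_I+Y_I\mid P_I)\le\bI(X;X+Y)$ as well. Summing the conditional inequalities proves the lemma.
\end{proof}

\section{The correspondence principle}\label{correspondence}

In this section we turn a pair with small $\Delta$ into a pair of short vector-valued blocks with the same property. No Diophantine hypothesis is involved. Implied constants depend only on the integer $r$ below.

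\subsection{Construction of the stationary process}

Let $\alpha_1,\ldots,\alpha_r$ be powers of $q$ and let $y_1,\ldots,y_r\in\bZ_p$. Let $X,Y$ be random variables in $\bZ/p^M\bZ$, and put
\[
\Delta=\Delta(X,Y),\qquad\gamma=\bH(X)/M,\qquad h=\bH(Y)/M.
\]
Regard $X,Y$ as integers in $[0,p^M)$, let $Z=-X-Y\in\bZ$, and define vectors in $\bZ_p^r$ by
\[
U=(\alpha_lX+y_l)_{l\le r},\qquad V=(\alpha_lY)_{l\le r},\qquad W=(\alpha_lZ-y_l)_{l\le r}.
\]
Write $P_u=(X_{<u},Y_{<u})$. We use only the following properties.
\begin{itemize}
\item $U+V+W=0$, and $U_{<u},V_{<u},W_{<u}$ carry the same information as $X_{<u},Y_{<u},Z_{<u}$ respectively.
\item Any two of $X_{<u},Y_{<u},Z_{<u}$ determine the third, and $P_M$ determines $X,Y,Z$.
\item $\bI(X;Y)$ and $\bI(X;Z)$ are at most $\Delta+1$, and $\bH(Y)$ and $\bH(Z)$ are at most $hM+\Delta+1$.
\end{itemize}
For the last item, note that $Z$ is determined by its residue modulo $p^M$ and one further bit, and that $\bH(Z)=\bI(X;Z)+\bH(Y\mid X)$. These properties are unchanged if $(Y,V)$ and $(Z,W)$ are exchanged, the numbers $\Delta$ and $h$ being kept.

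If $F$ is an entropy expression involving digit positions, let $F^\tau$ be the result of adding $\tau$ to every position, and put
\[
\langle F\rangle=\frac1M\sum_{\tau\in\bZ}F^\tau.
\]
In every use only finitely many terms are nonzero. This is a finite form of the average over levels in \cite[Section 3]{FJ}. It is exactly invariant under translation of positions. Splitting $\tau$ into classes modulo $|I|$ and using the chain rule, we get for $I=[u,v)$
\begin{equation}\label{rate}
\langle\bH(X_I\mid X_{<u})\rangle=\gamma|I|,\qquad\langle\bH(Z_I\mid Z_{<u})\rangle=\frac{\bH(Z)}{M}|I|.
\end{equation}

\subsection{Correspondence principle at stable scales}

\begin{thm}\label{corr}
For $0<\eta\le1/(r+1)$ there exists $\lambda=\lambda(r,\eta)>0$ with the following property. Let $M$ be large in terms of $r$ and $\eta$. After possibly exchanging $(Y,V)$ and $(Z,W)$, there exist an integer $m\ge\lambda M$, a nonempty set of integers $t$ with $rm\le t\le\eta M-m$, and for each such $t$ a collection $\cC=\cC_t$ of blocks containing $P_0$, such that
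\begin{gather}
\av{\Phi_1}+\av{\Phi_2}=O(\delta),\label{absorb}\\
\av{\bH(U_I\mid P_0)}\ge\gamma-h+\av{\bH(V_I\mid\cC)}-O(\delta).\label{balance}
\end{gather}
Here $I=[t,t+m)$, the symbol $\av{F}$ denotes the average over $t$ of $\langle F\rangle/m$, and
\[
\Phi_1=\bI(U_I;V_I,\cC\mid P_0),\qquad\Phi_2=\bI(U_I;U_I+V_I,\cC\mid P_0),\qquad\delta=\eta+\frac{\Delta+1}{m}.
\]
\end{thm}

\begin{proof}
For $J\ge0$ and $m\ge1$ with $J+m\le M$ define
\begin{align*}
f(J,m)&=\langle\bH(U_{[0,m)}\mid P_{-J})\rangle/m,\\
g(J,m)&=\langle\bH(W_{[0,m)}\mid P_{-J},Y_{<0})\rangle/m,\\
g'(J,m)&=\langle\bH(V_{[0,m)}\mid P_{-J},Z_{<0})\rangle/m.
\end{align*}
These functions are nondecreasing in $J$. At most $2M$ values of $\tau$ contribute to each, so they take values in $[0,2r]$. For the same reason, an error $O(\Delta+1)$ in each term below contributes $O(\delta)$ after averaging.

Let $B=\lceil1/\eta\rceil$ and consider the scales $B^j\lfloor M/B^{R+1}\rfloor$, $1\le j\le R$. They lie between $\lambda M$ and $\eta M$, where $\lambda=B^{-R}/2$. By Ramsey's theorem, if $R=R(r,\eta)$ is large then there are five scales
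\[
m<\ell_0<\ell<J<J'
\]
such that each of $f,g,g'$ varies by at most $\eta$ over the ten pairs (larger scale, smaller scale). The exchange swaps $g$ and $g'$ and fixes $f$, so we may assume $g(J,\ell)\le g'(J,\ell)$. Let $t$ range over $J,J+m,\ldots,J+\ell-m$, and put
\[
\cC_t=(P_0,\,Y_{<J},\,W_{[J,t)}).
\]
The chain rule, translation invariance and monotonicity give
\begin{gather}
\av{\bH(U_I\mid P_0,U_{[J,t)})}=f(J,\ell),\qquad\av{\bH(W_I\mid\cC)}=g(J,\ell),\label{chain}\\
f(J,m)\le\av{\bH(U_I\mid P_0)}\le f(J',m).\label{sandwich}
\end{gather}

We first bound $\Phi_1$. Up to carries, $(V_I,\cC)$ is a function of $(P_0,U_{[J,t)},Y)$. Hence
\[
\Phi_1\le\bI(U_I;U_{[J,t)}\mid P_0)+\bI(X;Y)+O(1).
\]
By \eqref{chain} and \eqref{sandwich}, $\av{\Phi_1}\le f(J',m)-f(J,\ell)+O(\delta)=O(\delta)$.

Next, the chain rule gives
\[
\Phi_2=\Phi_1+\bH(U_I+V_I\mid\cC)-\bH(V_I\mid\cC).
\]
Up to carries $U_I+V_I=-W_I$, so by \eqref{chain}
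\begin{equation}\label{phi2}
\av{\Phi_2}=g(J,\ell)-\av{\bH(V_I\mid\cC)}+O(\delta).
\end{equation}
Since $\cC_t$ is determined by $(P_J,Z_{<t})$, we have $\langle\bH(V_I\mid\cC)\rangle\ge m\,g'(t-J,m)$. The proportion of $t$ with $t-J<\ell_0$ is $\ell_0/\ell\le\eta$. Therefore
\[
\av{\bH(V_I\mid\cC)}\ge g'(\ell_0,m)-O(\eta)\ge g(J,\ell)-O(\eta).
\]
With \eqref{phi2} this proves \eqref{absorb}. As $\Phi_2\ge0$, equation \eqref{phi2} also gives
\begin{equation}\label{upperV}
\av{\bH(V_I\mid\cC)}\le g(J,m)+O(\delta).
\end{equation}

It remains to compare $g(J,m)$ with $f(J,m)$. Take $I=[J,J+m)$ and write
\[
\bH(W_I\mid P_0,Y_{<J})=\bH(W_I\mid P_J)+\bI(W_I;X_{<J}\mid P_0,Y_{<J}).
\]
The first term is at most $\bH(Z_I\mid Z_{<J})$. Up to carries $W_I$ is a function of $(U_I,Y)$, so the second term is at most
\begin{align*}
\bI(U_I,Y;X_{<J}\mid P_0)+O(1)
&\le\bH(U_I\mid P_0)-\bH(U_I\mid P_0,X_{<J})+\bI(X;Y)+O(1)\\
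&\le\bH(U_I\mid P_0)-\bH(X_I\mid X_{<J})+2\,\bI(X;Y)+O(1).
\end{align*}
Averaging and using \eqref{rate}, we obtain $g(J,m)\le h+f(J,m)-\gamma+O(\delta)$. Together with \eqref{sandwich} and \eqref{upperV} this is \eqref{balance}.
\end{proof}

\section{Proof of the direct theorem}\label{direct-section}

The lower bound comes from averaging over $z$ and passing to a limit of subtrees, as in Furstenberg's construction of microsets \cite{Fu3}. We use the notation of Theorem \ref{ThmA}.

\begin{thm}\label{direct}
Let $A_1,\ldots,A_k\subset\bZ_p$ be invariant sets. For every $n\in\bN^k$ there exists $z\in\bZ_p^k$ such that $A(n,z)$ is nonempty and $\dim_HA(n,z)\ge a$.
\end{thm}

\begin{proof}
If $a=0$, take any $z_i\in A_i$. Suppose that $a>0$, and let $L^i$ be the language of $A_i$. The average of $|T_m(z)|$ over $z$ modulo $p^m$ is $p^m\prod_i(p^{-m}|L^i_m|)\ge p^{am}$.

Fix an integer $R>1/a$, put $b=a-1/R$, and take $m\ge R^2$. Give the uniform measure to a slice $T_m(z)$ of size at least $p^{am}$. A residue class modulo $p^j$ of positive mass, with $j\le m-R$, is called \emph{heavy} if for some $1\le i\le R$ one of its subclasses modulo $p^{j+i}$ has conditional mass greater than $p^{-bi}$.

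If all such classes were heavy, we could descend from the root to a class of level greater than $m-R$ and mass greater than $p^{-bm}$. But such a class has mass at most $p^{R-am}\le p^{-bm}$. So some class is not heavy. By \eqref{subtree}, its conditional measure gives a probability measure on a slice $T_R(z^{(R)})$ for which each class modulo $p^i$, $i\le R$, has mass at most $p^{-bi}$.

Let $R\to\infty$ along a subsequence on which $z^{(R)}$ and these measures converge, with $z^{(R)}\to z$. The limit is a probability measure on $A(n,z)$ giving mass at most $p^{-ai}$ to each class modulo $p^i$. The mass distribution principle completes the proof.
\end{proof}

\section{Inverse theorems for entropy}\label{inverse}

We begin with a single language. The case $\Delta=0$ is an exact statement about stabilisers, and compactness makes it stable.

\begin{prop}\label{base}
Let $k=1$ and $d=\dim L^1$. For every $\eps>0$ there exist $C$ and $m_0$ such that $\cT_m(n)$ is $(d,C,\eps m)$-thin for all $n\in\bN$ and $m\ge m_0$.
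\end{prop}

\begin{proof}
Write $L=L^1$. Choose $K$ with $\log|L_j|\le(d+\eps/2)j+K$ for all $j$, and choose $m_0$ with $K+1<\eps m_0/2$. Each slice is the image of $L_m$ under an automorphism and a translation. By Lemma \ref{tensor} it therefore suffices to treat $X$ supported in $L_m$, for each of the finitely many $m\in[m_0,2m_0]$.

Suppose first that $\Delta(X,Y)=0$. For every $x$ in the support of $X$, the variable $x+Y$ then has the law of $X+Y$. So the support of $X$ lies in a coset of the stabiliser $G_0$ of the law of $Y$, and $\bH(Y)\ge\log|G_0|$. Put $j=\lceil\log|G_0|\rceil$. Represented in $[0,p^m)$, distinct elements of a coset of $G_0$ differ by at least $p^m/|G_0|\ge p^{m-j}$. They are therefore distinguished by their top $j$ digits, and
\[
\bH(X)\le\log|L_j|\le d\,\bH(Y)+1+\eps m/2+K<d\,\bH(Y)+\eps m.
\]

It follows that the continuous function $\Delta$ does not vanish on the compact set of joint laws with $\bH(X)\ge d\,\bH(Y)+\eps m$. It is at least some $\Delta_0>0$ there, and $C=m/\Delta_0$ gives \eqref{thin}.
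\end{proof}

We now consider a sequence of exponent vectors $n=n^{(\nu)}$ and a sequence of scales $N=N_\nu\to\infty$. The index $\nu$ is suppressed, and $o(\cdot)$ refers to $\nu\to\infty$. We say that $n$ is \emph{$a$-thin at scale $N$} if for every $\eps>0$ there exists $C$ with the following property: for every $s>0$ and all large $\nu$, the family $\cT_m(n)$ is $(a,C,\eps m)$-thin for all $m\ge sN$. It is important that $C$ does not depend on $s$.

This property persists if $N$ is increased. Every sequence is $1$-thin. Since $\bH(Y)\le m$, a sequence which is $a'$-thin for all $a'>a$ is $a$-thin.

\begin{prop}\label{merge}
Let $\{1,\ldots,k\}$ be partitioned into classes $K_1,\ldots,K_r$, and let $\theta>0$. Suppose that $|n_i-n_j|=o(N)$ when $i,j$ are in the same class, and that $\theta N\le|n_i-n_j|\le N$ otherwise. Suppose that for each $l$ the sequence $(n_i)_{i\in K_l}$, with the languages $(L^i)_{i\in K_l}$, is $a_l$-thin at scale $N$, where $0\le a_l\le1$. Put $\kappa=\sum_l(1-a_l)$.

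If $n$ is $c$-thin at scale $N$, where $0<c\le1$, then it is $\frac{c}{c+\kappa}$-thin at scale $N$.
\end{prop}

\begin{proof}
Order the classes so that $\kappa_l=1-a_l$ is nonincreasing, and put $\kappa_{r+1}=0$. Implied constants may depend on $r$ and $c$. Fix $0<\eps\le1/(r+1)$, and let $C_0\ge1$ be a constant which serves for this $\eps$ in all $r+1$ thinness hypotheses. Put $\eta=\eps/C_0$, and let $\lambda$ be given by Theorem \ref{corr}.

Let $s_0$ be given by Lemma \ref{separation}, and fix $0<s<s_0/3$. By Lemma \ref{tensor} it suffices to consider lengths $M$ with $sN\le M\le3sN$. Let $X,Y$ take values in $\bZ/p^M\bZ$, with $X$ supported in a slice $T_M(z)$.

Let $i(l)$ be the index in $K_l$ with the smallest exponent. Apply Theorem \ref{corr} with $\alpha_l=q^{n_{i(l)}}$ and $y_l=z_{i(l)}$. The resulting $m$ satisfies $\lambda sN\le m\le s_0N$. Thus the thinness hypotheses apply at all lengths at least $m$ when $\nu$ is large, and $o(N)=o(m)$. All $o(\cdot)$ terms below are uniform in $M,z,X,Y$.

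Write $U_l$ for the $l$th coordinate of the block $U_I$, write $U_{\le l}=(U_1,\ldots,U_l)$, and similarly for $V_I$. Put
\[
e_l=\av{\bH(V_{\le l}\mid\cC)},\qquad e_0=0,\qquad\rho=\eps+\frac{C_0(\Delta+1)}{m}+o(1),
\]
so that $C_0\delta\le\rho$. Call a shift $\tau$ \emph{interior} if $0\le\tau\le(1-\eta)M$. The expressions below vanish unless $-\eta M<\tau<M$, and each is $O(m)$. So the shifts which are not interior contribute $O(\eta)$ to $\av{\cdot}$. We prove two inequalities for interior shifts, omit $\tau$ from the notation, and then average.

\emph{The upper bound.} The residue of $\alpha_lX+y_l$ modulo $p^M$ lies in a fixed slice for the languages of $K_l$ and the exponents $n_i-n_{i(l)}$, $i\in K_l$. These exponents are $o(N)$. By \eqref{subtree} and the count following it, $U_l$ lies in one of $p^{o(N)}$ slices of length $m$ for the class $K_l$. Let $\xi$ be the index of this slice.

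Apply Lemma \ref{conditioning} to $U_l$ and $V_l$ with $\zeta=(V_{\le l-1},\cC)$, conditionally on $(P_0,U_{\le l-1})$. Given $U_{\le l-1}$, the block $V_{\le l-1}$ is a function of $U_{\le l-1}+V_{\le l-1}$. So the two mutual informations which occur are at most $\Phi_1$ and $\Phi_2$. Hence
\[
\bH(U_l\mid U_{\le l-1},P_0)\le a_l\,\bH(V_l\mid V_{\le l-1},\cC)+(C_0+1)(\Phi_1+\Phi_2)+\eps m+o(m).
\]
Summing over $l$ and averaging, we obtain from \eqref{absorb}
\begin{equation}\label{upper}
\av{\bH(U_I\mid P_0)}\le\sum_{l=1}^ra_l(e_l-e_{l-1})+O(\rho).
\end{equation}

\emph{The lower bound.} Fix $1\le j\le r$. Put $u=t-(j-1)m\ge0$ and $Q=X_{[u,t+m)}$, a block of length $jm$. Define
\[
\psi\colon\bZ/p^{jm}\bZ\to(\bZ/p^m\bZ)^j,\qquad\psi(x)=\big((\alpha_lx)_{[(j-1)m,\,jm)}\big)_{l\le j}.
\]
This map is additive up to carries, and by Lemma \ref{separation} its fibres have size $p^{o(N)}$. By Lemma \ref{transfer}, the translates of the images under $\psi$ of members of $\cT_{jm}(n)$ form a $(c,C_0,\eps jm+o(m))$-thin family.

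Given $X_{<u}$, the block $Q$ lies in a member of $\cT_{jm}(n)$ by \eqref{subtree}. Moreover $U_{\le j}-\psi(Q)$ is the sum of a function of $X_{<u}$ and a vector of carries. Let $\xi$ consist of $X_{<u}$ and these carries. Given $\xi$, the variable $U_{\le j}$ lies in a member of the thin family just constructed, and
\[
\bH(U_{\le j}\mid\xi,P_0)\ge\bH(Q\mid X_{<u})-\bI(X;Y)-o(m).
\]
Lemma \ref{conditioning}, applied conditionally on $P_0$ with $\zeta=\cC$, gives
\[
\bH(U_{\le j}\mid\xi,P_0)\le c\,\bH(V_{\le j}\mid\cC)+(C_0+1)(\Phi_1+\Phi_2)+\eps jm+o(m).
\]
Averaging and using \eqref{rate} and \eqref{absorb}, we obtain
\begin{equation}\label{lower}
e_j\ge\frac{j\gamma}{c}-O(\rho)\qquad(1\le j\le r).
\end{equation}

\emph{Conclusion.} Compare \eqref{upper} with \eqref{balance}, sum by parts, and use \eqref{lower}:
\[
h-\gamma+O(\rho)\ge\sum_{l=1}^r\kappa_l(e_l-e_{l-1})=\sum_{j=1}^r(\kappa_j-\kappa_{j+1})e_j\ge\frac{\kappa\gamma}{c}-O(\rho).
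\]
Multiplying by $M$ and recalling that $m\ge\lambda M$, we find
\[
\bH(X)\le\frac{c}{c+\kappa}\,\bH(Y)+O(C_0/\lambda)\,\Delta(X,Y)+O(\eps M)+o(M).
\]
The coefficient of $\Delta$ does not depend on $s$, and $\eps$ was arbitrarily small.
\end{proof}

\begin{thm}\label{thin-main}
Let $k\ge1$ and $a=\max\{0,1-\sum_i(1-\dim L^i)\}$. Suppose that $N\to\infty$, and that $|n_i-n_j|\to\infty$ and $|n_i-n_j|\le N$ for all $i\ne j$. Then along a subsequence $n$ is $a$-thin at scale $N$.
\end{thm}

\begin{proof}
We use induction on $k$, the case $k=1$ being Proposition \ref{base}. Let $k\ge2$. Since thinness persists when $N$ is increased, we may take $N=\max_{i,j}|n_i-n_j|$. Pass to a subsequence on which all the ratios $|n_i-n_j|/N$ converge, and put $i,j$ in the same class when the limit is $0$. This defines a partition $K_1,\ldots,K_r$ with $r\ge2$ which satisfies the gap conditions of Proposition \ref{merge} for some $\theta>0$.

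By induction, along a further subsequence each class is $a_l$-thin at scale $N$, where
\[
1-a_l=\min\Big\{1,\sum_{i\in K_l}(1-\dim L^i)\Big\}.
\]
With $\kappa=\sum_l(1-a_l)$ we have $a=\max\{0,1-\kappa\}$. Starting from $c_0=1$, Proposition \ref{merge} shows that $n$ is $c_j$-thin for every $j$, where $c_{j+1}=c_j/(c_j+\kappa)$. Then $1/c_j=1+\kappa+\cdots+\kappa^j$, so $c_j\to a$.
\end{proof}

\section{Dimension theorems for intersections}\label{dimension}

We first deduce a counting statement. It already applies to blocks much shorter than the multipliers.

\begin{thm}\label{counting}
Let $k\ge2$ and $a=\max\{0,1-\sum_i(1-\dim L^i)\}$. For all $\eps,s>0$ there exists $D$ such that, if $\min_{i\ne j}|n_i-n_j|\ge D$ and $m\ge s\max_{i,j}|n_i-n_j|$, then
\[
|T_m(z)|\le p^{(a+\eps)m}\qquad\text{for all }z\in\bZ_p^k.
\]
\end{thm}

\begin{proof}
Otherwise there is a sequence of counterexamples whose gaps tend to infinity. By Theorem \ref{thin-main}, with $N$ the largest gap, a subsequence is $a$-thin at scale $N$. Let $X$ be uniform on $T_m(z)$, and let $Y$ be independent of $X$ and uniform on $\bZ/p^m\bZ$. Then $\Delta(X,Y)=0$ and $\bH(Y)=m$. So \eqref{thin} gives $\log|T_m(z)|\le(a+\eps)m$ for large $\nu$, a contradiction.
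\end{proof}

\begin{thm}\label{main}
Let $k\ge2$, and let $A_1,\ldots,A_k$ be invariant sets, all in $\bZ_p$ or all in $\bT$. For every $\eps>0$ there exists $D$ such that
\[
\overline{\dim}_B\,A(n,z)\le\max\Big\{0,\,1-\sum_{i=1}^k(1-\dim A_i)\Big\}+\eps
\]
for all $z$ and all $n$ with $\min_{i\ne j}|n_i-n_j|\ge D$.
\end{thm}

\begin{proof}
In $\bZ_p$, the reduction of $A(n,z)$ modulo $p^m$ lies in $T_m(z)$, and Theorem \ref{counting} applies.

In $\bT$, let $L^i_m$ be the set of $u$ such that the closed interval $[up^{-m},(u+1)p^{-m}]$ meets $A_i$. Since $pA_i\subset A_i$, this is a language, and its dimension is $\dim A_i$. Represent points of $\bT$ in $[0,1)$. If $x\in A(n,z)$ and $u=\lfloor p^mx\rfloor$, then
\[
\lfloor p^m(q^{n_i}x+z_i)\rfloor=q^{n_i}u+\lfloor p^mz_i\rfloor+w_i,\qquad0\le w_i\le q^{n_i},
\]
and this integer lies in $L^i_m$ modulo $p^m$. Thus $u$ lies in one of $\prod_i(q^{n_i}+1)$ slices of length $m$. The number of slices does not depend on $m$, so Theorem \ref{counting} again gives the result.
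\end{proof}

\begin{thm}\label{nesting}
Let $A$ be a proper invariant subset of $\bZ_p$ or $\bT$. Then the Hausdorff and packing dimensions of $\cE^{(k)}(A)$ tend to $0$ as $k\to\infty$.
\end{thm}

\begin{proof}
As $A$ is closed and proper, its language omits some block, and so $\dim A<1$. Choose $j\ge2$ with $j(1-\dim A)\ge1$. Given $\eps>0$, let $D\ge1$ be an integer given by Theorem \ref{main} for $j$ copies of $A$.

Any set of $k>(j-1)D$ exponents contains $j$ whose mutual gaps are at least $D$. For such $k$, the set $\cE^{(k)}(A)$ is therefore contained in a countable union of sets of upper box dimension at most $\eps$.
\end{proof}

Taking $p=3$, $q=2$ and $A=\Sigma$ gives $\Gamma=0$.

\appendix

\section{Separation from the subspace theorem}\label{appendix}

We use Schlickewei's $p$-adic form of Schmidt's subspace theorem \cite{Sch}; see also \cite[Section 2]{Bi}.

\begin{thm}\label{subspace}
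Let $S$ be a finite set of places of $\mathbb{Q}$ containing $\infty$, and let $\sigma>0$. For each $v\in S$ let $F_{v,1},\ldots,F_{v,j}$ be linearly independent linear forms in $j$ variables with rational coefficients. Then the nonzero $x\in\bZ^j$ satisfying
\[
\prod_{v\in S}\prod_{l=1}^j|F_{v,l}(x)|_v\le\|x\|_\infty^{-\sigma}
\]
lie in finitely many proper subspaces of $\mathbb{Q}^j$.
\end{thm}

\begin{lemma}\label{separation}
For $r\ge1$ and $\theta>0$ there exists $s_0>0$ such that for every $\eps>0$ the following holds for all large $N$. Let $j\le r$ and $m\le s_0N$, and let $n_1,\ldots,n_j\in\bN$ satisfy $\theta N\le|n_l-n_{l'}|\le N$ for $l\ne l'$. Then every fibre of
\[
\psi\colon\bZ/p^{jm}\bZ\to(\bZ/p^m\bZ)^j,\qquad\psi(x)=\big((q^{n_l}x)_{[(j-1)m,\,jm)}\big)_{l\le j},
\]
has at most $(p^{\eps N}+1)^j$ elements.
\end{lemma}

\begin{proof}
Choose $0<s_0\le1$ with $p^{rs_0}<q^\theta$. For $j=1$ the map is a bijection, so let $j\ge2$. Let $\Lambda$ be the lattice of $b\in\bZ^j$ congruent modulo $p^{jm}$ to an integer multiple of $(q^{n_1},\ldots,q^{n_j})$. We claim that for large $N$ every nonzero $b\in\Lambda$ satisfies
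\begin{equation}\label{short}
\|b\|_\infty>p^{(j-1)m-\eps N}.
\end{equation}
The lemma follows from this. Indeed, as $x$ runs over a fibre, the integer vectors $\big((q^{n_l}x)_{<(j-1)m}\big)_{l\le j}$ are distinct, lie in $[0,p^{(j-1)m})^j$, and have their differences in $\Lambda$.

Suppose that a nonzero $b\in\Lambda$ violates \eqref{short}. No coordinate of $b$ vanishes. Otherwise, $q$ being a unit modulo $p^{jm}$, all coordinates would be divisible by $p^{jm}$ and hence zero. Put $n_*=\max_ln_l$ and $x_l=q^{n_*-n_l}b_l$. Then $x_l\equiv x_1\pmod{p^{jm}}$ for all $l$.

Let $S$ consist of $\infty$ and the primes dividing $pq$. At $\infty$ and at the primes dividing $q$ take the forms $x_1,\ldots,x_j$. At the primes dividing $p$ take $x_1,x_2-x_1,\ldots,x_j-x_1$. The product in Theorem \ref{subspace} is at most
\[
\prod_{l=1}^j|b_l|\cdot p^{-jm(j-1)}\le p^{-j\eps N}.
\]
Since $\|x\|_\infty\le(qp^r)^N$, this is at most $\|x\|_\infty^{-\sigma}$ with $\sigma=\eps/\log(qp^r)$. Hence $\sum_l\mu_lx_l=0$ for a nonzero integer vector $\mu$ from a finite set depending only on $p,q,r,\eps$.

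Among the $l$ with $\mu_l\ne0$, take the one for which $e=n_*-n_l$ is largest. Its term has absolute value at least $q^e$. The remaining terms total at most $r\|\mu\|_\infty p^{rs_0N}q^{e-\theta N}$, which is less than $q^e$ for large $N$. This contradiction proves the claim.
\end{proof}

\subsection*{Discussion}

The subspace theorem makes the constant $D$ in Theorem \ref{ThmA} ineffective, so we obtain no rate in Theorem \ref{ThmB}. We have also used throughout that $q$ is a unit modulo $p$, and we have not treated multiplicatively independent $p,q$ with a common factor. Finally, the lower bound in Theorem \ref{direct} relies on a choice of translations. Without them there can be local obstructions: $\Sigma(1,2^n)$ has dimension zero for odd $n$ \cite{AL}.

\begin{question}
Does $\dim_H\Sigma(1,4^n)$ converge to $2\log_32-1$? Is $\dim_H\cE^{(k)}=0$ for some finite $k$? The second question was already raised in \cite{Lag}.
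\end{question}

\end{document}
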